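\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{hyp}[Th]{Hypothesis}
\newtheorem{assum}[Th]{Assumption}
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[Th]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\lambda}
\newcommand{\wl}{\widetilde\lambda}
\newcommand{\wX}{\widetilde X_n}
\newcommand{\ot}{\overline\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\g}{\mathsf g}

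\title[Finite rank deformations of arbitrary matrices]{Fluctuations of the eigenvalues of finite rank random deformations of arbitrary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A random matrix of finite rank, built from vectors with i.i.d.\ entries, is added to a deterministic self-adjoint matrix $X_n$. Nothing is assumed on $X_n$ or on the strengths of the deformation, which may be critical. We show that each eigenvalue of the sum lies within an explicit scale of the corresponding root of an explicit polynomial, with tail bounds that depend only on the rank and on the law of the entries. When this law has no atoms, we describe the possible limit distributions and prove that the scale is exact for independent vectors. We also find a necessary and sufficient condition for the extreme eigenvalues to stick to those of $X_n$ at distance $O(1/n)$, and we compute the fluctuations of this distance.
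\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A perturbation of finite rank may push a few eigenvalues of a large matrix out of the bulk, or may leave the extreme eigenvalues almost where they were. The passage from one behaviour to the other is the transition discovered by Baik, Ben Arous and P\'ech\'e \cite{BBP}. For Wishart and Wigner matrices, the fluctuations of the outliers were obtained in \cite{BY,CDF}. For Wigner matrices, Knowles and Yin \cite{KY} proved sticking at distance $1/n$ up to a subpolynomial factor. The critical laws of the Gaussian ensembles were described by Bloemendal and Vir\'ag \cite{BV}. Bykhovskaya, Gorin and Sodin \cite{BGS} recovered them, for one critical spike, as the roots of a random meromorphic function, assuming that the unperturbed matrix has Airy statistics and satisfies a local law. This description was extended to several critical spikes of Gaussian ensembles in \cite{BWZ,LS}.

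Benaych-Georges, Guionnet and Ma\"\i da \cite{BGM} considered a deterministic matrix with a random deformation. Their main result, \cite[Theorem 1.4]{BGM}, gives Gaussian fluctuations for the outliers and sticking at distance $n^{-1+\eps}$, for some $\eps>0$, for the other extreme eigenvalues. It requires a logarithmic Sobolev inequality, a rate of convergence for the spectral measure, and three conditions on the spacings at the edge. Critical deformations are excluded, and the authors expect them to call for a separate study in each model.

In this paper we remove all the hypotheses on the deterministic matrix, as well as the restriction to non-critical deformations. A single centring, a single scale and a single family of limit laws describe every eigenvalue in every regime.

Here is the model. Let $X_n$ be a deterministic self-adjoint $n\times n$ matrix, with eigenvalues $\la_1\ge\dots\ge\la_n$ and orthonormal eigenvectors $v_1,\dots,v_n$. (The order is the reverse of that of \cite{BGM}.) Fix $r\ge1$, take $n\ge r$, and let $g_1,\dots,g_r$ be independent vectors with i.i.d.\ entries of law $\nu$.

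\begin{assum}\label{ass}
The law $\nu$ is centred, with variance one and a finite fourth moment. Either $\nu$ and $X_n$ are real ($\beta=1$), or $\nu$ is complex with i.i.d.\ real and imaginary parts ($\beta=2$).
\end{assum}

This assumption is in force throughout. For non-zero reals $\theta_1,\dots,\theta_r$, we study the eigenvalues $\wl_1\ge\dots\ge\wl_n$ of
$$\wX=X_n+R_n,\qquad R_n=\sum_{s=1}^r\theta_su_su_s^*,$$
in the two models of \cite{BGM}. In the \emph{i.i.d.\ model}, $u_s=g_s/\sqrt n$. In the \emph{orthonormalised model}, the $u_s$ come from the $g_s$ by the Gram--Schmidt process; if $g_s$ lies in the span of $u_1,\dots,u_{s-1}$, then $u_s$ is any unit vector orthogonal to that span.

The centring is given by the roots $\rho_1\ge\dots\ge\rho_n$ of the real-rooted polynomial
\begin{equation}\label{defP}
P(z)=\prod_{s=1}^r\Big(1-\frac{\theta_s}{n}\frac{d}{dz}\Big)\det(z-X_n),
\end{equation}
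which is $\E\det(z-\wX)$ in the i.i.d.\ model. The scale $\sigma_k\ge0$ is given by
\begin{equation}\label{defsigma}
\sigma_k^2=\frac1n\sum_{s=1}^r\theta_s^2\,\frac{\partial\rho_k}{\partial\theta_s}.
\end{equation}
We check in Section \ref{sec.scale} that these derivatives exist and are non-negative.

To speak of a threshold, one needs the basic setting of \cite{BGM}. We use it only where this is stated.

\begin{hyp}\label{hyp}
The spectral measure of $X_n$ tends to a compactly supported probability measure $\mu_X$, and $\la_n$ and $\la_1$ tend to the endpoints of its support.
\end{hyp}

In that case, let $b$ be the upper endpoint and $G_{\mu_X}(z)=\int(z-x)^{-1}d\mu_X(x)$. The threshold is $\ot=1/G_{\mu_X}(b+)\ge0$. We set $p_+=\#\{s:\theta_s>\ot\}$, and call the deformation \emph{non-critical} if no $\theta_s$ equals $\ot$.

Our results can be summarised as follows. The full statements are Theorems \ref{th.scale}, \ref{th.limit} and \ref{th.stick}.

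\begin{Th}\label{main}
\begin{enumerate}
\item For all $n$, $X_n$, $\theta_1,\dots,\theta_r$, $k$ and $y>0$,
$$\Pro\big(|\wl_k-\rho_k|>y\sigma_k\big)\le C/y .$$
If $\nu$ is sub-Gaussian, the bound is $Ce^{-cy}$. The constants depend only on $r$ and $\nu$.
\item Suppose that $\nu$ has no atoms, and let $X_n$, the $\theta_s$ and $k$ depend on $n$ in any way, with $\sigma_k>0$. Every limit law of $(\wl_k-\rho_k)/\sigma_k$ is obtained from the signature of the random matrix function \eqref{defM}. In the i.i.d.\ model none of these laws has an atom, so that $\sigma_k$ is the exact order of the fluctuations.
\item Assume Hypothesis \ref{hyp} and fix $i\ge1$. Then $n(\wl_{p_++i}-\la_i)$ is tight for every fixed non-critical deformation if and only if
\begin{equation}\label{NSC}
\lim_{L\to\infty}\limsup_{n\to\infty}\frac1n\sum_{j\ge i}\frac1{\la_i-\la_j+L/n}\le\frac1{\ot}.
\end{equation}
If $\frac1n\sum_{j\ne i}|\la_i-\la_j|^{-1}\to1/\ot<\infty$, then for every such deformation
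$$n(\wl_{p_++i}-\la_i)-\sum_{s=1}^r\frac{\theta_s\ot}{\ot-\theta_s}|\langle v_i,g_s\rangle|^2\longrightarrow0\quad\text{in probability.}$$
\end{enumerate}
\end{Th}

The conditions on $\nu$ cannot be weakened in (1), or in the last assertion of (2). Indeed, take $X_n=0$, $r=1$ and $\theta_1=1$ in the i.i.d.\ model. Then $(\wl_1-\rho_1)/\sigma_1=(\|g_1\|^2-n)/\sqrt n$. This sequence is tight only if $\nu$ has a fourth moment. Its first term has an exponential tail only if $\nu$ is sub-Gaussian, and has no atom only if $\nu$ has none.

The three parts are proved in Sections \ref{sec.scale}, \ref{sec.limit} and \ref{sec.stick}. In Section \ref{sec.appl} we recover the fluctuations of the outliers, compute critical laws, and treat two random ensembles.

The proof of (1) adds the $r$ rank one terms one at a time, and compares each of them with a differential operator of slightly different strength. Conditional expected characteristic polynomials, and barriers defined by the Stieltjes transform, come from \cite{BSS,MSS}; barriers were used with random vectors in \cite{SV}. The doubly stochastic matrix in the proof of Lemma \ref{lem.step} is the analogue of one known for the derivative of a polynomial \cite{Per}. For (2), we pass to the limit in the rescaled resolvent, as in \cite{AW,BGS}. The parameters of the limit are those of the Laguerre--P\'olya class, which also classify the limits of corners of invariant matrices \cite{OV,AN}. The new point is that, at the centring and scale \eqref{defP}--\eqref{defsigma}, the limit does not degenerate. The last formula of (3) has counterparts for consecutive minors \cite{GS,Huang}, and for the limiting process of the Gaussian ensembles when a parameter leaves the critical window \cite{BWZ}.

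\medskip
\noindent{\bf Notations.}
\begin{itemize}
\item $t_s=n/\theta_s$, $\bt=(t_1,\dots,t_r)$, and $r_-$ is the number of negative $\theta_s$.
\item $G$ and $U$ are the $n\times r$ matrices with columns $g_s$ and $u_s$.
\item For a Hermitian matrix $B$, $\chi_B$ is its characteristic polynomial, $n_+(B)$ its number of positive eigenvalues, and $\|B\|$, $\|B\|_2$ its operator and Hilbert--Schmidt norms.
\item If $B$ is $n\times n$, then $Q(B)=G^*BG-(\Tr B)I_r$ and $B^\circ=B-\frac{\Tr B}{n}I_n$.
\item $\pi(y)$ stands for $C/y$ in general, and for $Ce^{-cy}$ if $\nu$ is sub-Gaussian. The constants may change from line to line. Unless otherwise stated, they depend only on $r$ and $\nu$.
\end{itemize}

\section{Location of the eigenvalues}\label{sec.scale}

\subsection{Statement of the result}

\begin{Th}\label{th.scale}
In both models, for every $n\ge r$, every $X_n$, all non-zero $\theta_1,\dots,\theta_r$, every $k\in\{1,\dots,n\}$ and every $y>0$,
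$$\Pro\big(|\wl_k-\rho_k|>y\sigma_k\big)\le\pi(y).$$
\end{Th}

\subsection{Proof of Theorem \ref{th.scale}}

Let $F$ be a monic real-rooted polynomial of degree $n$. Denote its roots in decreasing order by $\mu_j=\mu_j(F)$, with $\mu_j=+\infty$ for $j\le0$ and $\mu_j=-\infty$ for $j>n$. Put
$$S_F(z)=\Big(\sum_{j=1}^n(z-\mu_j)^{-2}\Big)^{-1/2},$$
with value $0$ at the roots. Then $S_F(z)\le|z-\mu_j|$ for all $j$, and $|S_F'|\le1$ away from the roots.

For $t\ne0$ and weights $w_j\ge0$, define
$$T_t^wF(z)=F(z)\Big(1-\frac1t\sum_{j=1}^n\frac{w_j}{z-\mu_j}\Big).$$
When all the weights equal one, this is $T_tF:=F-F'/t$. The polynomial $T_t^wF$ is the characteristic polynomial of $\diag(\mu_j)+t^{-1}\sqrt w\sqrt w^{\,T}$, so it is real-rooted. For $m\in\Z$, let $\hat\mu=\mu_{m-\one_{t<0}}(T_t^wF)$. Interlacing and Lemma \ref{lem.count} give
\begin{equation}\label{sign}
\hat\mu\in[\mu_m,\mu_{m-1}],\qquad
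\operatorname{sgn}(\hat\mu-z)=\operatorname{sgn}\Big(\sum_j\frac{w_j}{z-\mu_j}-t\Big)\quad\text{for }\mu_m<z<\mu_{m-1}.
\end{equation}

Take unit weights and suppose that $\hat\mu$ is finite. Then either $\hat\mu=\mu_m=\mu_{m-1}$, or $\hat\mu$ is the unique solution of $F'/F=t$ in $(\mu_m,\mu_{m-1})$. In both cases $\partial\hat\mu/\partial t=-S_F(\hat\mu)^2$. The operators $T_t$ commute and $P=T_{t_1}\cdots T_{t_r}\chi_{X_n}$, so
\begin{equation}\label{sigma2}
\sigma_k^2=-\sum_s\frac{\partial\rho_k}{\partial t_s}=\sum_sS_{P_s}(\rho_k)^2,\qquad P_s:=\prod_{s'\ne s}T_{t_{s'}}\chi_{X_n}.
\end{equation}
In particular, $\sigma_k$ is well defined and continuous in $X_n$. We also see that $T_t$ preserves the simplicity of the roots.

We shall let the $t_s$ change sign, and we label the roots accordingly. For a self-adjoint $X$ and a possibly empty list $\bt'$ of non-zero reals, $e$ of which are negative, set
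$$\Lambda_m(X;\bt')=\mu_{m-e}\Big(\prod_{t\in\bt'}T_t\,\chi_X\Big).$$
Thus $\rho_k=\Lambda_{k+r_-}(X_n;\bt)$. Write $\bt-h=(t_1-h,\dots,t_r-h)$. The theorem rests on two lemmas, the first deterministic and the second probabilistic.

\begin{lem}\label{lem.shift}
If $h>0$, $h\notin\{t_1,\dots,t_r\}$ and $4rh\sigma_k<1$, then
$$\frac{h\sigma_k^2}{4r}\le\Lambda_{k+r_-}(X_n;\bt-h)-\rho_k\le4rh\sigma_k^2 .$$
\end{lem}

\begin{lem}\label{lem.step}
Fix $s$ and condition on $g_1,\dots,g_{s-1}$. Let $Z$ be a fixed self-adjoint $n\times n$ matrix and $\mathcal L$ a product of operators $T_t$. For $m\in\Z$, $y>0$ and $h>0$ with $h\ne t_s$, we have, with probability at least $1-\pi(y)$,
$$\mu_{m-\one_{t_s<0}}\big(\mathcal L\chi_{Z+\theta_su_su_s^*}\big)\le\mu_{m-\one_{t_s<h}}\big(T_{t_s-h}\mathcal L\chi_Z\big)+\frac{4y}h .$$
\end{lem}

Let us first deduce the theorem. Put $X^{(s)}=X_n+\sum_{s'\le s}\theta_{s'}u_{s'}u_{s'}^*$ and
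$$\Lambda^{(s)}=\Lambda_{k+\#\{s'>s\,:\,t_{s'}<0\}}\big(X^{(s)};t_{s+1}-h,\dots,t_r-h\big),\qquad0\le s\le r.$$
Then $\Lambda^{(0)}=\Lambda_{k+r_-}(X_n;\bt-h)$ and $\Lambda^{(r)}=\wl_k$. By Lemma \ref{lem.step} with $Z=X^{(s-1)}$, we have $\Lambda^{(s)}\le\Lambda^{(s-1)}+4y/h$ with probability at least $1-\pi(y)$. Hence, for $h$ as in Lemma \ref{lem.shift},
$$\Pro\big(\wl_k>\rho_k+4rh\sigma_k^2+4ry/h\big)\le r\pi(y).$$
If $\sigma_k>0$, choose $h$ between $1/(5r\sigma_k)$ and $1/(4r\sigma_k)$. The threshold is then at most $\rho_k+(1+20r^2y)\sigma_k$. If $\sigma_k=0$, let $h\to\infty$. This proves the bound on the upper tail. Changing $X_n$ and the $\theta_s$ into their opposites gives the lower tail.\qed

\begin{proof}[Proof of Lemma \ref{lem.shift}]
By continuity, we may assume that $X_n$ has simple spectrum. We go from $\bt$ to $\bt-h$ by decreasing one coordinate at a time. Along this path we follow $\rho=\Lambda_{k+r_-}$ and $\sigma^2=-\sum_s\partial\rho/\partial t_s$.

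While $t_s$ moves, the polynomial $F=P_s$ is fixed, and by \eqref{sign}, $\rho$ solves $F'/F=t_s$ in a fixed gap between the roots $\mu_j$ of $F$. Write $S=S_F(\rho)$. Implicit differentiation gives $\partial\rho/\partial t_s=-S^2$ and $\partial\rho/\partial\mu_j=S^2/(\rho-\mu_j)^2$. Therefore
$$\sigma^2=S^2\Big(1+\sum_j\frac{\varsigma_j^2}{(\rho-\mu_j)^2}\Big),\qquad\varsigma_j^2:=-\sum_{s'\ne s}\frac{\partial\mu_j}{\partial t_{s'}}\ge0,$$
and the $\varsigma_j$ do not depend on $t_s$. These formulas extend smoothly through $t_s=0$ as long as $\rho$ stays finite. They show that $S\le\sigma$ and $|d\log\sigma/d\rho|\le2/S$. It follows that
$$\Big|\frac{\partial}{\partial t_s}\frac1\sigma\Big|\le\frac{2S}\sigma\le2,\qquad\Big|\frac{\partial}{\partial t_s}\frac1S\Big|\le1 .$$

The path has length $rh<1/(4\sigma_k)$. By the first inequality, $\sigma\le2\sigma_k$ as long as $\rho$ is finite. So $\rho$ increases at speed at most $4\sigma_k^2$. It therefore stays finite, and the upper bound follows.

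For the lower bound, start with a coordinate $s$ for which $S^2\ge\sigma_k^2/r$. By the second inequality, $1/S\le\sqrt r/\sigma_k+h\le2\sqrt r/\sigma_k$ during this first step. So $\rho$ gains at least $h\sigma_k^2/(4r)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.step}]
Let $\eta_j$ and $e_j$ be the eigenvalues and orthonormal eigenvectors of $Z$. Let $F=\mathcal L\chi_Z$, with roots $\mu_i$. We claim that there is a doubly stochastic matrix $(p_{ij})$ such that
\begin{equation}\label{ds}
\mathcal L\Big[\frac{\chi_Z}{z-\eta_j}\Big]=\sum_ip_{ij}\frac{F}{z-\mu_i}\qquad(1\le j\le n).
\end{equation}
Doubly stochastic matrices form a compact set which is stable under products. It is thus enough to treat $\mathcal L=T_t$ with distinct $\eta_j$. In that case, evaluating at $z=\mu_i$ gives $p_{ij}=S_{\chi_Z}(\mu_i)^2/(\mu_i-\eta_j)^2$. So $p_{ij}\ge0$ and $\sum_jp_{ij}=1$. Comparing leading coefficients gives $\sum_ip_{ij}=1$.

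Write $t=t_s$ and $u=u_s$. We have $\chi_{Z+\theta_suu^*}=\chi_Z-\theta_s\sum_j|\langle e_j,u\rangle|^2\chi_Z/(z-\eta_j)$. By \eqref{ds},
$$\mathcal L\chi_{Z+\theta_suu^*}=T^w_tF,\qquad w_i=n\sum_jp_{ij}|\langle e_j,u\rangle|^2.$$
For $f\in\R^n$ we have $\sum_if_iw_i=n\langle u,Bu\rangle$, where $B=\sum_j(\sum_ip_{ij}f_i)e_je_j^*$. Here $\Tr B=\sum_if_i$, $\|B\|\le\|f\|_\infty$ and $\|B\|_2\le\|f\|_2$. By Lemma \ref{lem.conc}, with probability at least $1-\pi(y)$,
\begin{equation}\label{fw}
\sum_if_iw_i\le\sum_if_i+\sqrt y\|f\|_2+y\|f\|_\infty .
\end{equation}

Let $\hat\mu$ and $c$ be the roots on the left and on the right of the inequality to be proved, and let $\delta=2y/h$. Both roots lie in $[\mu_m,\mu_{m-1}]$. So there is nothing to prove if $\mu_{m-1}\le c+2\delta$, and we assume the contrary. If $c=-\infty$, then $m=n+1$ and $t>h$, so $\hat\mu=-\infty$ too.

Otherwise $c$ is interior to the gap and $\sum_i(c-\mu_i)^{-1}=t-h$. Put $z=c+\delta$ and $f_i=(z-\mu_i)^{-1}$. No $\mu_i$ lies in $[c,c+2\delta]$. Hence $\|f\|_\infty\le1/\delta$ and $0<(c-\mu_i)/(z-\mu_i)\le2$. This gives
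$$t-\sum_if_i=h+\sum_i\frac{\delta}{(c-\mu_i)(z-\mu_i)}\ge\frac{2y}\delta+\frac\delta2\|f\|_2^2\ge y\|f\|_\infty+\sqrt{2y}\,\|f\|_2 .$$
On the event \eqref{fw}, we get $\sum_iw_i/(z-\mu_i)<t$. By \eqref{sign}, $\hat\mu<z$.
\end{proof}

\section{The limit laws}\label{sec.limit}

\subsection{Statement of the results}

In this section $X_n$, the $\theta_s$ and $k$ depend on $n$ in an arbitrary way. We call \emph{window} a sequence $(c_n,\tau_n)\in\R\times(0,\infty)$ such that the points $x_j^n=(\la_j-c_n)/\tau_n$ satisfy
$$\sup_n\sum_j\frac1{1+(x_j^n)^2}<\infty .$$
Given a window, we renumber the pairs $(x_j^n,v_j)$ by increasing $|x_j^n|$. Along a subsequence, the following limits exist, and we then say that the window \emph{converges}.
\begin{itemize}
\item For some $J\in\{0,1,\dots,\infty\}$, $x_j^n\to x_j\in\R$ if $j\le J$, and $|x_j^n|\to\infty$ if $j>J$. We call the $x_j$ the \emph{poles}, and the other real points \emph{regular}.
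\item $\sum_j(1+(x_j^n)^2)^{-1}\to\gamma^2+\sum_{j\le J}(1+x_j^2)^{-1}$, for some $\gamma\ge0$.
\item $d_s^n:=-\tau_nt_s-\sum_jx_j^n/(1+(x_j^n)^2)\to d_s\in[-\infty,\infty]$. We set
$$\mathcal I=\{s:d_s\in\R\},\quad p=|\mathcal I|,\quad D=\diag(d_s)_{s\in\mathcal I},\quad p_\infty=\#\{s:d_s=+\infty\}.$$
\item For regular $x$, $\ell_n(x):=k+r_--p_\infty-\#\{j:x_j^n>x\}\to\ell(x)\in\Z\cup\{\pm\infty\}$.
\end{itemize}
If $\ell$ is finite, it is a step function which increases at each pole by the multiplicity of that pole.

Take $J_n=J$ if $J<\infty$. Otherwise, take $J_n\to\infty$ so slowly that $J_n=o(n)$ and $\sum_{j\le J_n}|x_j^n-x_j|\to0$. The remote eigenvalues contribute the matrix
$$B_n=-\sum_{j>J_n}\frac{v_jv_j^*}{x_j^n},\qquad\text{with }\|B_n\|\to0,\quad\|B_n\|_2\to\gamma .$$
Let $\widehat B_n$ be $B_n$ in the i.i.d.\ model and $B_n^\circ$ in the orthonormalised model. Extracting again, we assume that $\|\widehat B_n\|_2\to\hat\gamma\le\gamma$ and $\sum_a(\widehat B_n)_{aa}^2\to\omega$. Let $\xi_j^n$ and $\Gamma_n$ be the restrictions of $G^*v_j$ and $Q(\widehat B_n)$ to the coordinates in $\mathcal I$.

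\begin{lem}\label{lem.struct}
Along a subsequence, $((\xi_j^n)_{j\le J},\Gamma_n)$ converges in law to a family $((\xi_j)_{j\le J},\Gamma)$ with the following properties.
\begin{enumerate}
\item In law, $\xi_j=\sum_{a\in\Z}w_j(a)\g_a$, where $(w_j)_{j\le J}$ is a deterministic orthonormal family in $\ell^2(\Z)$. The entries of the vectors $\overline{\g_a}$ are independent, with law $\nu$ for $a>0$ and standard (real or complex) Gaussian for $a\le0$.
\item $\Gamma$ is a centred Gaussian Hermitian matrix with independent entries. Off the diagonal, it is distributed as $\hat\gamma$ times a GOE or GUE matrix with entries of variance one. Its diagonal entries have variance $2\hat\gamma^2/\beta+\kappa_4\omega$, where $\kappa_4=\int|z|^4d\nu-1-2/\beta$.
\item If $\nu$ has no atoms and $\hat\gamma>0$, then $\Gamma$ has a density conditionally on the $\xi_j$. If $\nu$ is Gaussian, the $\xi_j$ are i.i.d.\ standard Gaussian vectors, independent of $\Gamma$.
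\end{enumerate}
\end{lem}

For regular $x$, define the $p\times p$ matrix
\begin{equation}\label{defM}
\M(x)=D+\Gamma-\gamma^2xI_p+\sum_{j\le J}\Big(\frac{\xi_j\xi_j^*}{x-x_j}+\frac{x_j}{1+x_j^2}I_p\Big).
\end{equation}
Lemma \ref{lem.conc} and Fatou's lemma give $\E\|\sum_jf_j(\xi_j\xi_j^*-I_p)\|^2\le C\sum_jf_j^2$, so the series converges in $L^2$. Moreover,
\begin{equation}\label{mono}
\M(x)-\M(x')=(x'-x)\Big(\gamma^2I_p+\sum_{j\le J}\frac{\xi_j\xi_j^*}{(x-x_j)(x'-x_j)}\Big),
\end{equation}
and this series almost surely converges locally uniformly. So $\M$ is a random meromorphic function. For $i\in\Z$, put
$$Y_i=\sup\big\{x\text{ regular}:n_+(\M(x))\ge\ell(x)+i\big\}\in[-\infty,\infty].$$
When $Y_i$ is finite and regular, it is a zero of $\det\M$. We let $\wl_j=+\infty$ for $j\le0$ and $\wl_j=-\infty$ for $j>n$.

\begin{propo}\label{prop.window}
Consider a convergent window, along a subsequence as in Lemma \ref{lem.struct}. Suppose that $\M(x)$ is almost surely invertible for each $x$ in a dense set; this is always the case if $\gamma>0$. Then, in both models,
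$$\big((\wl_{k+i}-c_n)/\tau_n\big)_{i\in\Z}\longrightarrow(Y_i)_{i\in\Z}$$
in law in $[-\infty,\infty]^\Z$, jointly with the convergence of Lemma \ref{lem.struct}.
\end{propo}

In a badly chosen window, the proposition does not apply, or $Y_0$ is infinite or constant. The next theorem says that $(\rho_k,\sigma_k)$ is the right choice.

\begin{Th}\label{th.limit}
Suppose that $\nu$ has no atoms and that $\sigma_k>0$. Then $(\rho_k,\sigma_k)$ is a window. Every subsequence has a further subsequence along which Proposition \ref{prop.window} applies to this window, and $Y_0$ is almost surely finite.

The law of $Y_0$ has no atoms in the i.i.d.\ model. The same holds in the orthonormalised model if Hypothesis \ref{hyp} holds, $\mu_X$ is not a Dirac mass, and the $\theta_s$ are bounded.

In the i.i.d.\ model, uniformly in $n$, $X_n$, the $\theta_s$ and $k$ with $\sigma_k>0$,
\begin{equation}\label{anti}
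\sup_{x\in\R}\Pro\big(|\wl_k-x|\le\eps\sigma_k\big)\longrightarrow0\qquad\text{as }\eps\to0 .
\end{equation}
If $\nu$ is also sub-Gaussian, then $c\,\sigma_k^2\le\Var\wl_k\le C\sigma_k^2$, with $c,C>0$ depending only on $r$ and $\nu$.
\end{Th}

Some condition is needed in the orthonormalised model, since the spectrum of $\wX$ is then deterministic when $X_n$ is scalar. If $\sigma_k=0$, then $\wl_k=\rho_k$ almost surely by Theorem \ref{th.scale}.

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{lem.struct}]
The law of $G$ is invariant under permutations of its rows. So we may order the coordinates in such a way that $\sum_j2^{-j}|v_j(a)|^2$ is non-increasing in $a$. Then $|v_j(a)|^2\le2^j/a$. Extract a subsequence along which $v_j(a)\to w_j(a)$ for all $j\le J$ and $a\ge1$. Let $A_n\to\infty$ so slowly that $A_n\|\widehat B_n\|^2\to0$ and $\sum_{a\le A_n}|v_j(a)-w_j(a)|^2\to0$ for each $j$.

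Let $v_j'$ and $B_n'$ be obtained from $v_j$ and $\widehat B_n$ by setting to zero the first $A_n$ coordinates, or rows and columns. Then $\|v_j'\|_\infty\to0$ and $\|B_n'-\widehat B_n\|_2\to0$. The family $(G^*v_j',Q(B_n'))$ is independent of the first $A_n$ rows of $G$. Along a subsequence its covariances converge. By Lemma \ref{lem.clt} and the Cram\'er--Wold device, its restriction to $\mathcal I$ tends to a centred Gaussian family $(\xi_j',\Gamma)$ with the limiting covariances. Choose the vectors $(w_j(a))_{a\le0}$ so that their Gram matrix is the limit of that of the $v_j'$. This gives (1), and computing the covariances of $Q(B_n')$ gives (2). If $\nu$ is Gaussian, its third moments vanish, so $\Gamma$ is uncorrelated with the $\xi_j'$. It is then independent of the $\xi_j$.

Now suppose that $\nu$ has no atoms. Let $\zeta=(\zeta_a)$ list the normalised real variables which make up $G$. As $\zeta_a^2$ is not an affine function of $\zeta_a$, we have, for any real symmetric $A$ and real vector $f$,
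$$\Var\big(\langle\zeta,A\zeta\rangle-\langle f,\zeta\rangle\big)=2\sum_{a\ne a'}A_{aa'}^2+\sum_a\Var(A_{aa}\zeta_a^2-f_a\zeta_a)\ge c\|A\|_2^2 .$$
Let $H$ be a Hermitian $p\times p$ matrix, real if $\beta=1$. In the limit, the squared $L^2$ distance from $\Tr(H\Gamma)$ to the span of the coordinates of the $\xi_j'$ is at least $c\hat\gamma^2\|H\|_2^2$. So $\Gamma$ is a linear function of the $\xi_j'$ plus an independent non-degenerate Gaussian matrix.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.window}]
If $\gamma>0$, then by \eqref{mono} $\M$ is strictly decreasing between the poles. So $\det\M$ has countably many zeros, and by Fubini's theorem the invertibility holds for almost every $x$.

For regular $x$, put
$$K_n(x)=\sum_j\frac{v_jv_j^*}{x-x_j^n},\qquad M_n(x)=nU^*K_n(x)U-\tau_n\diag(t_s).$$
We have $\Tr K_n(x)-\tau_nt_s=d_s^n+m_n(x)$, where
\begin{equation}\label{mn}
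m_n(z):=\sum_j\frac{1+zx_j^n}{(z-x_j^n)(1+(x_j^n)^2)}\longrightarrow m_\infty(z):=-\gamma^2z+\sum_{j\le J}\Big(\frac1{z-x_j}+\frac{x_j}{1+x_j^2}\Big),
\end{equation}
locally uniformly on $\C$ minus the poles. Next,
$$\Big\|K_n(x)-B_n-\sum_{j\le J_n}\frac{v_jv_j^*}{x-x_j}\Big\|_2\to0,$$
and the part $j>j_0$ of the last sum has a Hilbert--Schmidt norm which is uniformly small for large $j_0$. The map $B\mapsto B^\circ$ is a contraction for this norm, and it changes each $v_jv_j^*$ by $n^{-1/2}$. By Lemmas \ref{lem.conc} and \ref{lem.struct}, it follows in both models that $M_n(x)-\diag(d_s^n)$ is tight, and that the $\mathcal I\times\mathcal I$ block $M_n^{\mathcal I}(x)$ converges in law to $\M(x)$. The convergence is joint in countably many $x$, and joint with that of Lemma \ref{lem.struct}.

Take the Schur complement with respect to the other diagonal block, whose inverse tends to zero. With probability tending to one,
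$$n_+(M_n(x))=p_\infty+n_+\big(M_n^{\mathcal I}(x)+o(1)\big),$$
where $o(1)$ tends to zero in probability. By Lemma \ref{lem.count}, $\wl_{k+i}>c_n+\tau_nx$ is then equivalent to $n_+(M_n^{\mathcal I}(x)+o(1))\ge\ell_n(x)+i$. The function $n_+$ is continuous at invertible matrices. So the indicators of these events converge jointly, for $x$ in a countable dense set, to those of $\{n_+(\M(x))\ge\ell(x)+i\}$.

Finally, by \eqref{mono}, $n_+(\M)$ increases between two regular points by at most the number of poles between them. The limiting events thus decrease with $x$, and the result follows.
\end{proof}

The following deterministic lemma rules out the degenerate limits.

\begin{lem}\label{lem.good}
If $\sigma_k>0$, then $(\rho_k,\sigma_k)$ is a window. When it converges:
\begin{enumerate}
\item there is a regular $x$ such that $1\le\ell(x)\le p$;
\item if $\gamma=0$ and $J<\infty$, the kernel of $D'=D+\sum_{j\le J}\frac{x_j}{1+x_j^2}I_p$ has dimension $q<J$.
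\end{enumerate}
\end{lem}

\begin{proof}
By an affine change of variable, assume that $\rho_k=0$ and $\sigma_k=1$. By \eqref{sigma2}, for some $s$ the roots $\mu_j$ of $P_s$ satisfy $\sum_j\mu_j^{-2}\le r$. By interlacing, the counting functions of the $\mu_j$ and of the $x_j^n$ differ by at most $r$. As $(1+x^2)^{-1}$ has total variation $2$, we get $\sum_j(1+(x_j^n)^2)^{-1}\le3r$.

Let $m=k+r_-$. Take $h\in(0,\frac1{4r})$ outside the countable set of values taken by the $t_s$. By Lemma \ref{lem.shift},
\begin{equation}\label{moves}
\Lambda_m(X_n;\bt-h)\in\Big[\frac h{4r},\,4rh\Big].
\end{equation}

Let $e_n=-\sum_jx_j^n/(1+(x_j^n)^2)$. Let $\phi_n$ be the multiple of $e^{-e_nz}\chi_{X_n}(z)$ which equals $1$ at $z=\sqrt{-1}$. Then $\phi_n'/\phi_n=m_n$. By \eqref{mn} and the maximum principle, $\phi_n$ converges locally uniformly on $\C$ to an entire function $\phi$. This function vanishes only at the poles, and $\phi'/\phi=m_\infty$.

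Up to a constant factor, $T_{t_s-h}$ maps $e^{e_nz}f$ to $e^{e_nz}(\partial+d_s^n+h)f$, where $\partial=d/dz$. For $s\notin\mathcal I$, the operator $(\partial+d_s^n+h)/d_s^n$ does not change the limit of a convergent sequence of entire functions.

(1) Fix a regular $x$, and apply the operators $T_{t_s-h}$, $s\notin\mathcal I$, one after the other. By the last remark, each intermediate polynomial $F$ satisfies $F'(x)/F(x)=e_n+O(1)$. So $F'(x)/F(x)-(t_s-h)=d_s^n+O(1)$. By \eqref{sign}, the largest label $j$ with $\Lambda_j>x$ increases by one if $d_s=+\infty$, and is unchanged if $d_s=-\infty$. Writing $\Lambda_j'=\Lambda_j(X_n;(t_s-h)_{s\notin\mathcal I})$, we get, for large $n$,
$$\Lambda_j'>x\iff j\le m-\ell_n(x).$$
Interlacing for the remaining $p$ operators gives $\Lambda_m'\le\Lambda_m(X_n;\bt-h)\le\Lambda_{m-p}'$. Compare this with \eqref{moves}. If $\ell(x)\le0$, then $x\le4rh$. If $\ell(x)>p$, then $x\ge h/(4r)$. Since $h$ is arbitrary, $1\le\ell(x)\le p$ for every regular $x\in(0,1/(16r^2))$.

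(2) By \eqref{moves}, the limit $\psi_h=\prod_{s\in\mathcal I}(\partial+d_s+h)\phi$ has a zero in $[0,1]$. Here $\phi=e^{\alpha z}f$, where $\alpha=\sum_{j\le J}x_j/(1+x_j^2)$ and $f$ is a polynomial of degree $J$. Therefore
$$e^{-\alpha z}\psi_h=(\partial+h)^qf_h,\qquad f_h=\prod_{s\in\mathcal I,\ d_s+\alpha\ne0}(\partial+d_s+\alpha+h)f,$$
and $f_0$ has degree exactly $J$. If $q\ge J$, then as $h\to0$,
$$h^{J-q}(\partial+h)^qf_h=\sum_{i=0}^J\binom qih^{J-i}f_h^{(i)}\longrightarrow\binom qJf_0^{(J)},$$
uniformly on $[0,1]$. The limit is a non-zero constant, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.limit}]
We pass to a subsequence along which the window converges and Lemma \ref{lem.struct} holds. If $\gamma>0$, Proposition \ref{prop.window} applies. In Steps 1 and 2 we assume that
\begin{equation}\label{nd}
\gamma=0\quad\text{or}\quad\hat\gamma>0 .
\end{equation}

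Fix $x_*\in\R$. Renumber the poles so that those equal to $x_*$ are $x_1,\dots,x_e$, with $e\ge0$. Let $\Xi=[\xi_1\cdots\xi_e]$ and write $\M(x)=\Xi\Xi^*/(x-x_*)+\M_0(x)$, where $\M_0$ is analytic at $x_*$. Put
$$\HH(x)=\begin{pmatrix}(x_*-x)I_e&\Xi^*\\ \Xi&\M_0(x)\end{pmatrix}.$$
For regular $x$, the Schur complement formula gives
\begin{equation}\label{HM}
n_+(\HH(x))=e\one_{x<x_*}+n_+(\M(x)).
\end{equation}

\emph{Step 1: if $e\le p$, then $\HH(x_*)$ is almost surely invertible.}
A non-zero polynomial in finitely many independent real variables without atoms is almost surely non-zero. The same holds for a non-zero polynomial in the real coordinates of finitely many $\xi_j$. Indeed, for a large finite $A\subset\Z$, the restrictions to $A$ of the corresponding $w_j$ are linearly independent. Conditionally on $(\g_a)_{a\notin A}$, these $\xi_j$ are then a surjective affine image of $(\g_a)_{a\in A}$. We distinguish three cases.

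Suppose that $\hat\gamma>0$. Almost surely $\Xi$ has rank $e$. Then $\HH(x_*)$ is invertible if and only if the compression of $\M_0(x_*)$ to $\ker\Xi^*$ is. This holds almost surely, because $\Gamma$ has a conditional density.

Suppose that $\gamma=0$, so that $\Gamma=0$, and that $J<p$. Then $\det\HH(x_*)$ is a polynomial in $\xi_1,\dots,\xi_J$. By Lemma \ref{lem.good}(2), we can order $\mathcal I$ so that the zero diagonal entries of $D'$ are among the first $J$. Take for $\xi_j$ the $j$th basis vector multiplied by $L$. Then $\HH(x_*)$ splits into blocks of size two with determinant $-L^2$, scalars $D'_{jj}+L^2/(x_*-x_j)$ for $e<j\le J$, and non-zero scalars $D_{jj}'$ for $j>J$. It is invertible for large $L$, so the polynomial is non-zero.

Suppose finally that $\gamma=0$ and $J\ge p$. Condition on $(\g_a)_{a\notin A}$, for a finite set $A$. Then $\det\HH(x_*)$ is a polynomial of degree at most $2p$ in $(\g_a)_{a\in A}$. Its part of degree $2p$ is
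$$\det\begin{pmatrix}0&(\Xi^A)^*\\ \Xi^A&\sum_{j>e}\xi_j^A(\xi_j^A)^*/(x_*-x_j)\end{pmatrix},\qquad\xi_j^A=\sum_{a\in A}w_j(a)\g_a,\quad\Xi^A=[\xi_1^A\cdots\xi_e^A].$$
Evaluate it at $\g_a=(\overline{w_s(a)})_{s\le p}$. As $A\uparrow\Z$, Bessel's inequality shows that $(\xi_j^A(s))_j\to(\one_{j=s})_j$ in $\ell^2$. The value therefore tends to $\pm\prod_{e<j\le p}(x_*-x_j)^{-1}\ne0$. So the polynomial is non-zero for large $A$.

This proves Step 1. Taking $e=0$, we see that Proposition \ref{prop.window} also applies when $\gamma=0$. In all cases, $Y_0$ is finite by Theorem \ref{th.scale}.

\emph{Step 2: $\Pro(Y_0=x_*)=0$.}
If $e\le p$, Step 1 and \eqref{HM} show that $n_+(\M)-\ell$ is almost surely constant near $x_*$. So $Y_0\ne x_*$. If $e>p$, then $\Xi\Xi^*$ is almost surely positive definite. Thus $n_+(\M)$ equals $0$ just to the left of $x_*$, and $p$ just to the right. The equality $Y_0=x_*$ would force $\ell(x_*-)\le0$ and $\ell(x_*+)>p$. As $\ell$ is non-decreasing, this contradicts Lemma \ref{lem.good}(1).

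\emph{Step 3: conclusion.}
In the i.i.d.\ model $\hat\gamma=\gamma$, so \eqref{nd} holds. In the orthonormalised model, suppose that $\gamma>0=\hat\gamma$, and let $\alpha_n=\Tr B_n/n$. Then $n\alpha_n^2\to\gamma^2$, and
$$\frac1n\sum_{j>J_n}\Big(\frac{1}{\alpha_nx_j^n}+1\Big)^2\le\frac{\|B_n^\circ\|_2^2}{n\alpha_n^2}\longrightarrow0 .$$
So all but $o(n)$ of the numbers $\rho_k-\la_j$ equal $(1+o(1))\sigma_k/\alpha_n$. Under the stated conditions these numbers are bounded, because $|\rho_k|\le\|X_n\|+\sum_s|\theta_s|$. Hence $\mu_X$ is a Dirac mass, which was excluded.

In the i.i.d.\ model, nothing in this section requires the dimension to tend to infinity. (For a constant dimension, $B_n\to0$ and $\gamma=0$.) If \eqref{anti} failed, Theorem \ref{th.scale} would give a sequence of data whose limit law has an atom, contrary to Step 2. The lower bound on the variance follows from \eqref{anti}, and the upper bound from Theorem \ref{th.scale}.
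\end{proof}

\section{Sticking at the scale $1/n$}\label{sec.stick}

\subsection{Statement of the results}

In this section Hypothesis \ref{hyp} holds, and the $\theta_s$ and $i\ge1$ do not depend on $n$. We treat the upper edge; the lower edge follows by a change of sign. Put
$$\Delta_n=n(\wl_{p_++i}-\la_i),\qquad H_n(L)=\frac1n\sum_{j\ge i}\frac1{\la_i-\la_j+L/n}.$$
The constants in $\pi$ may now also depend on $i$, the $\theta_s$, $\mu_X$ and $\eps$.

\begin{Th}\label{th.stick}
The following statements hold in both models.
\begin{enumerate}
\item For large $n$ and all $y>0$, $\Pro(\Delta_n<-y)\le\pi(y)$.
\item Let $\eps>0$ and $L_n>0$ satisfy $H_n(L_n)\le1/\theta_s-\eps$ for all $\theta_s\in(0,\ot]$. Then, for large $n$ and all $y>0$, $\Pro(\Delta_n>L_n+y)\le\pi(y)$.
\item The sequence $\Delta_n$ is tight for every non-critical deformation, of any rank, if and only if \eqref{NSC} holds.
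\item Suppose that the deformation is non-critical and that
\begin{equation}\label{iso}
\frac1n\sum_{j\ne i}\frac1{|\la_i-\la_j|}\longrightarrow\frac1{\ot}<\infty .
\end{equation}
Then $\Delta_n-\sum_s\frac{\theta_s\ot}{\ot-\theta_s}|\langle v_i,g_s\rangle|^2\to0$ in probability.
\end{enumerate}
\end{Th}

If $\nu$ is Gaussian or $\|v_i\|_\infty\to0$, the $\langle v_i,g_s\rangle$ tend to independent standard Gaussian variables. In (4), $\Delta_n$ then converges to a linear combination of independent $\chi^2$ variables, and the order $1/n$ is exact.

\begin{rmq}
The first of the three conditions of \cite[Hypothesis 4.1]{BGM} gives
$$\limsup_n\frac1n\sum_{j>m_n}\frac1{\la_i-\la_j}\le\frac1{\ot},\qquad m_n=O(n^\alpha).$$
It implies $H_n(Km_n)\le1/K+1/\ot+o(1)$. For a non-critical deformation and $K$ large, (1) and (2) thus give
$$\Pro\big(|\wl_{p_++i}-\la_i|>(Km_n+y)/n\big)\le\pi(y).$$
A logarithmic Sobolev inequality implies that $\nu$ is sub-Gaussian. So this bound contains \cite[Theorems 4.3--4.5]{BGM}, and the other two spacing conditions are not needed. It also identifies the eigenvalue of $X_n$ to which $\wl_{p_++i}$ sticks, for any rank in both models.
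\end{rmq}

\subsection{Proof of Theorem \ref{th.stick}}

In the first three parts we compare $X_n$ with a matrix $X'$ that has the same eigenvectors. We set $B=(z-X')^{-1}$ and $M=nU^*BU-\diag(t_s)$. By Lemma \ref{lem.count}, $X'+R_n$ has $n_+(X'-z)+n_+(M)-r_-$ eigenvalues above $z$.

(1) Choose $\eta,\eps\in(0,1)$ such that $G_{\mu_X}(b+2\eta)>1/\theta_s+3\eps$ for the $p_++r_-$ indices $s$ with $\theta_s\notin(0,\ot]$. By Weyl's inequalities, $\wl_{p_++i}\ge\la_{p_++i+r}$, which tends to $b$. So for large $n$ the event is empty when $y>\eta n$, and we may assume that $i/\eps\le y\le\eta n$.

Define $X'\le X_n$ by replacing $\la_j$ with $\la_i$ for $j\le i$, and with $\la_j-2\eta$ for $j>i$. Take $z=\la_i-y/n$. For large $n$,
$$\frac1n\Tr B\ge-\frac iy+\frac1n\sum_{j>i}\frac1{\la_i-\la_j+2\eta}\ge G_{\mu_X}(b+2\eta)-2\eps .$$
Moreover $\|B\|\le n/y$ and $\|B\|_2^2\le in^2/y^2+n/\eta^2\le(i+1/\eta)n^2/y$. Apply Lemma \ref{lem.conc} with $cy$ in place of $y$, for a small constant $c$. With probability at least $1-\pi(y)$, we get $\|nU^*BU-(\Tr B)I_r\|\le\eps n$. Then $M$ is positive definite on the above $p_++r_-$ coordinates. So $X'+R_n$, and hence $\wX$, has at least $i+p_+$ eigenvalues above $z$.

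(2) Define $X'$ by replacing $\la_1,\dots,\la_{i-1}$ with $\la_i-1$. Put $z_0=\la_i+L_n/n$, $\delta=y/n$ and $z=z_0+\delta$. Then $\|B\|\le1/\delta$ and
$$\Tr B+\delta\|B\|_2^2\le\Tr(z_0-X')^{-1}\le nH_n(L_n)+i .$$
With $y'=\eps y/4$, we have
$$\sqrt{y'}\|B\|_2+y'\|B\|\le\delta\|B\|_2^2+2y'/\delta=\delta\|B\|_2^2+\eps n/2 .$$
By Lemma \ref{lem.conc}, with probability at least $1-\pi(y)$, $nU^*BU\le(nH_n(L_n)+i+\eps n/2)I_r$. For $n>2i/\eps$, $M$ is then negative definite on the coordinates with $\theta_s\in(0,\ot]$. So $n_+(M)\le p_++r_-$, and $X'+R_n$ has at most $p_+$ eigenvalues above $z$. As $X_n-X'$ has rank $i-1$, we get $\wl_{p_++i}\le z$.

(3) Under \eqref{NSC}, part (2) applies with a large constant $L_n=L$. Together with (1), this gives tightness.

Suppose that \eqref{NSC} fails. Then there are $\theta\in(0,\ot)$, $\eps>0$ and, along a subsequence, $L_n\to\infty$ with $H_n(L_n)\ge1/\theta+\eps$. Take $r=i$ and all $\theta_s$ equal to $\theta$, so that $p_+=0$. Define $X'\le X_n$ by replacing $\la_1,\dots,\la_{i-1}$ with $\la_i$, and let $z=\la_i+L_n/n$. Then $B>0$ and
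$$\Tr B\ge n(1/\theta+\eps),\qquad\|B\|=n/L_n=o(\Tr B),\qquad\|B\|_2^2\le\|B\|\Tr B .$$
By Lemma \ref{lem.conc}, $nU^*BU/\Tr B\to I_r$ in probability. So $M>0$ with probability tending to one, and then $\Delta_n>L_n$.

(4) For $\eta>0$, the sum $\frac1n\sum_{j\ne i}\min(|\la_i-\la_j|^{-1},\eta^{-1})$ converges to $\int\min((b-x)^{-1},\eta^{-1})d\mu_X(x)$. This integral tends to $1/\ot$ as $\eta\to0$. Subtracting from \eqref{iso}, we find that $\min_{j\ne i}n|\la_i-\la_j|\to\infty$.

Hence the window $(\la_i,1/n)$ converges, with a single pole at $0$, with $\gamma=0$, and with $d_s=1/\ot-1/\theta_s\ne0$. Thus $\M(x)=D+\xi_1\xi_1^*/x$ and $n_+(D)=p_++r_-$. For $k=p_++i$, we have $\ell(x)=n_+(D)+\one_{x>0}$.

Let $Y=-\xi_1^*D^{-1}\xi_1$. The matrix $\M(x)$ is invertible unless $x=Y$, so Proposition \ref{prop.window} applies. The two Schur complements of $\left(\begin{smallmatrix}-x&\xi_1^*\\ \xi_1&D\end{smallmatrix}\right)$ give
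$$\one_{x<0}+n_+(\M(x))=n_+(D)+\one_{x<Y}.$$
So $Y_0=Y$. The convergence is joint with that of $\xi_1^n$, the vector of overlaps of the $g_s$ with the eigenvector of $\la_i$. Therefore $\Delta_n+(\xi_1^n)^*D^{-1}\xi_1^n\to0$ in probability along a subsequence of any subsequence. This is the claim.\qed

\section{Applications}\label{sec.appl}

\subsection{Eigenvalues away from the bulk}

Assume Hypothesis \ref{hyp}, with fixed $\theta_s$. Let $\alpha>\ot$ be equal to $p$ of the $\theta_s$ and smaller than $k_0$ of them. Let $c_n>\la_1$ solve $\frac1n\sum_j(c_n-\la_j)^{-1}=1/\alpha$, and put $\tau_n=S_{\chi_{X_n}}(c_n)$. Then
$$c_n\to\rho:=G_{\mu_X}^{-1}(1/\alpha)>b,\qquad n\tau_n^2\to1/|G_{\mu_X}'(\rho)| .$$
This window has $J=0$, $\gamma=1$ and $d_s^n=n\tau_n(1/\alpha-1/\theta_s)+o(1)$. So $\M(x)=\Gamma-xI_p$, and $\ell=k-k_0$.

By Proposition \ref{prop.window}, the vector $((\wl_{k_0+i}-c_n)/\tau_n)_{1\le i\le p}$ differs from the spectrum of $\Gamma_n$ by a term which tends to zero in probability. Different values of $\alpha$ involve different $g_s$, so their matrices $\Gamma_n$ are independent. If $\kappa_4=0$, the limit is the spectrum of $\hat\gamma$ times a GOE or GUE matrix. This is part (1) of \cite[Theorem 1.4]{BGM}, under a fourth moment condition. With the centring $c_n$, no rate of convergence of the spectral measure is needed.

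\subsection{Critical deformations}

For simplicity, we consider here the i.i.d.\ model with $\nu$ Gaussian.

\subsubsection{Rank one}
Let $r=k=1$, $\theta_1>0$ and $X_n$ be arbitrary. In the window $(\rho_1,\sigma_1)$, the $x_j^n$ are negative, $\sum_j(x_j^n)^{-2}=1$ and $d_1^n=\sum_j(x_j^n(1+(x_j^n)^2))^{-1}$. By Theorem \ref{th.limit}, every limit law of $(\wl_1-\rho_1)/\sigma_1$ is that of the largest solution of
\begin{equation}\label{rankone}
\sum_{j\le J}\Big(\frac{|\xi_j|^2}{x-x_j}+\frac1{x_j}\Big)+\gamma W=\gamma^2x,\qquad\gamma^2+\sum_{j\le J}x_j^{-2}=1,\quad x_j<0,
\end{equation}
where $W\sim\mathcal N(0,2/\beta)$ is independent of the $\xi_j$. If $J\ge1$, this solution is bounded below. The fluctuations are therefore Gaussian if and only if $(\rho_1-\la_1)/\sigma_1\to\infty$.

\emph{Every law \eqref{rankone} occurs at $\theta_1=\ot$ under Hypothesis \ref{hyp}, for any given $\mu_X$ with $\ot>0$.} To see this, choose for each $N$ numbers $\alpha_1\ge\dots\ge\alpha_N>0$ with $\sum_j\alpha_j^2=1$. We ask that, as $N\to\infty$, $\alpha_j$ tends to $-1/x_j$ for $j\le J$ and to $0$ for $j>J$. Let $c=b+1/N$. Place $n-N$ eigenvalues at the quantiles of $\mu_X$, and write their contribution to $\sum_j(c-\la_j)^{-1}$ as $n(1/\ot-\eps_n)$. For fixed $N$, $\eps_n$ has a positive limit. Place the other $N$ eigenvalues at $c-\tau/\alpha_j$, where $\tau=\sum_j\alpha_j/(n\eps_n)$. Then $\rho_1=c$ and $\tau^2/\sigma_1^2=1+O(n\tau^2N^2)\to1$. It remains to let $N\to\infty$ slowly with $n$.

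\subsubsection{Power law edges}
Let $\la_j=-(j/n)^{1/\kappa}$ with $\kappa>1$. Then $b=0$ and $\ot=1-1/\kappa$. Take $\theta_1=\dots=\theta_r=\ot$. With $\zeta$ the Riemann zeta function, we have
$$\sum_j|\la_j|^{-1}=n/\ot+\zeta(1/\kappa)n^{1/\kappa}+O(1).$$

If $\kappa\ge2$, use the window $(0,\tau_n)$ with $\tau_n=(\sum_j\la_j^{-2})^{-1/2}$. Here $\tau_n^2\sim(1-2/\kappa)/n$ for $\kappa>2$, and $\tau_n^2\sim1/(n\log n)$ for $\kappa=2$. In both cases $\tau_nn^{1/\kappa}\to0$, so $J=0$, $\gamma=1$ and $D=0$. Thus $(\wl_1,\dots,\wl_r)/\tau_n$ converges to the spectrum of an $r\times r$ GOE or GUE matrix, although the deformation is critical.

If $1<\kappa<2$, use the window $(0,n^{-1/\kappa})$. It gives
$$\M(x)=\zeta(1/\kappa)I_r+\sum_{j\ge1}\Big(\frac{\xi_j\xi_j^*}{x+j^{1/\kappa}}-\frac{I_r}{j^{1/\kappa}}\Big).$$
This matrix is almost surely invertible, by the last case of Step 1 above. So $n^{1/\kappa}\wl_1$ converges in law to the largest zero of $\det\M$.

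\subsection{Random matrices}

Let $X_n$ be random and independent of $G$. Theorem \ref{th.scale} holds conditionally on $X_n$, whatever its law. By extracting almost surely convergent subsequences, Theorem \ref{th.stick}(4) holds as soon as Hypothesis \ref{hyp} and \eqref{iso} hold in probability.

\subsubsection{Wigner matrices}
Consider Wigner matrices with symmetric entries having sub-exponential decay, as in \cite[Section 5.1]{BGM}, normalised so that $b=2$ and $\ot=1$. By \cite[Lemmas 5.5 and 5.6]{BGM}, $\frac1n\sum_{j>i}(\la_i-\la_j)^{-1}\to1$ in probability for each $i$. This gives \eqref{iso} by induction on $i$, because \eqref{iso} for $i-1$ implies $n(\la_{i-1}-\la_i)\to\infty$. Hence, if no $\theta_s$ equals $1$,
$$n(\wl_{p_++i}-\la_i)-\sum_s\frac{\theta_s}{1-\theta_s}|\langle v_i,g_s\rangle|^2\longrightarrow0\quad\text{in probability.}$$

\subsubsection{Independent eigenvalues}
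Let the eigenvalues of $X_n$ be i.i.d.\ with a compactly supported law $\mu_X$. Suppose that $\mu_X([b-x,b])$ varies regularly at $0$ with index $\kappa$. In \cite[Section 5.5.1]{BGM}, the sticking eigenvalues are shown to fluctuate like those of $X_n$ when $\kappa>4/3$. We obtain this for all $\kappa>1$, by checking \eqref{iso}.

Let $e_j=b-\la_j$. As $1/\ot<\infty$, the law of large numbers gives $\frac1n\sum_je_j^{-1}\to1/\ot$ and $ne_1\to\infty$. Fix $K>1$. The indices with $e_j\ge Ke_i$ contribute at most $\frac K{K-1}(1/\ot+o(1))$ to \eqref{iso}. By classical extreme value theory, the ratios $e_j/e_i$ converge to a simple, locally finite point process. So the other indices contribute a tight multiple of $1/(ne_i)$, which tends to zero. Letting $K\to\infty$ gives the upper bound in \eqref{iso}. The lower bound follows from the convergence of the spectral measure.

Thus, for a non-critical deformation, $\wl_{p_++i}-\la_i$ is $O(1/n)$ in probability, whereas $\la_i$ fluctuates on the scale $n^{-1/\kappa+o(1)}$.

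\section{Appendix}

\subsection{Counting formula}

\begin{lem}\label{lem.count}
Let $X$ be self-adjoint, $V$ an $n\times r$ matrix and $\Theta=\diag(\theta_s)$. For real $z$ outside the spectrum of $X$, put $M=V^*(z-X)^{-1}V-\Theta^{-1}$. Then
$$n_+(X+V\Theta V^*-z)=n_+(X-z)+n_+(M)-r_- ,$$
and the kernels of $X+V\Theta V^*-z$ and $M$ have the same dimension.
\end{lem}

\begin{proof}
Compute the inertia of $\left(\begin{smallmatrix}X-z&V\\V^*&-\Theta^{-1}\end{smallmatrix}\right)$ from each of its two Schur complements.
\end{proof}

\subsection{Concentration of quadratic forms}

\begin{lem}\label{lem.conc}
Let $B$ be a deterministic Hermitian matrix, $y>0$ and $\mathcal E=\sqrt y\|B\|_2+y\|B\|$. Then $\E\|Q(B)\|^2\le C\|B\|_2^2$. In both models,
\begin{gather*}
\Pro\big(\|nU^*BU-(\Tr B)I_r\|>\mathcal E\big)\le\pi(y),\\
\Pro\big(|n\langle u_s,Bu_s\rangle-\Tr B|>\mathcal E\ \big|\ g_1,\dots,g_{s-1}\big)\le\pi(y).
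\end{gather*}
In the orthonormalised model, if $\|B\|_2$ stays bounded as $n\to\infty$, then $nU^*BU-(\Tr B)I_r-Q(B^\circ)\to0$ in probability.
\end{lem}

\begin{proof}
The real and imaginary parts of the entries of $Q(B)$ are centred quadratic forms in i.i.d.\ real variables. Their matrices $A$ satisfy $\|A\|\le C\|B\|$ and $\|A\|_2\le C\|B\|_2$. Such a form has variance at most $C\|A\|_2^2$. If the variables are sub-Gaussian, the Hanson--Wright inequality \cite{RV} says that its modulus exceeds $x$ with probability at most $2\exp(-c\min(x^2/\|A\|_2^2,x/\|A\|))$. With Chebyshev's inequality in the general case, this settles the i.i.d.\ model.

In the orthonormalised model, $nU^*BU-(\Tr B)I_r=nU^*B^\circ U$, with $\|B^\circ\|_2\le\|B\|_2$ and $\|B^\circ\|\le2\|B\|$. Both events are therefore empty if $y\ge2n$. By enlarging $C$, we may assume that $y_0\le y<2n$ for a large constant $y_0$.

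Outside an event of probability $\pi(n)$, we have $G^*G\ge\frac n2I_r$. Then $U=GA$, where $A$ is the inverse of the Cholesky factor of $G^*G$, and $\|A\|^2\le2/n$. So $nU^*B^\circ U=nA^*Q(B^\circ)A$ has norm at most $2\|Q(B^\circ)\|$. The first bound follows from the i.i.d.\ case, with $cy$ in place of $y$. The last assertion follows as well, since $\sqrt nA\to I_r$ in probability.

For the conditional bound, let $\Pi$ be the projection onto the orthogonal complement of $u_1,\dots,u_{s-1}$. Outside an event of conditional probability $\pi(n)$, we have $\|\Pi g_s\|^2\ge n/2$. Then $n|\langle u_s,B^\circ u_s\rangle|\le2|\langle g_s,\Pi B^\circ\Pi g_s\rangle|$. As $|\Tr\Pi B^\circ\Pi|\le2r\|B\|$, the i.i.d.\ case applies again.
\end{proof}

\subsection{Central limit theorem for linear and quadratic forms}

Results of the following type are classical (see \cite{dJ,BY}). We include a proof of the version that we use.

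\begin{lem}\label{lem.clt}
Let $\zeta=(\zeta_a)$ have i.i.d.\ real centred entries, with variance one and a finite fourth moment. Let $A=A_n$ be real symmetric matrices and $f=f_n$ real vectors. Suppose that $\|A\|_2+\|f\|_2$ is bounded and that $\|A\|+\|f\|_\infty\to0$. If the variance of $Z_n=\langle\zeta,A\zeta\rangle-\Tr A+\langle f,\zeta\rangle$ tends to $v$, then $Z_n\to\mathcal N(0,v)$ in law.
\end{lem}

\begin{proof}
Let $A_-$ be the strictly lower triangular part of $A$. We first show that $\|A_-\|\to0$. Cut the indices into at most $K$ intervals, in such a way that the rows of $A$ in each interval have total squared norm at most $\|A\|_2^2/K+\|A\|^2$. Then $A_-$ is the sum of its block diagonal part and of at most $K$ rectangular submatrices of $A$. So
$$\|A_-\|\le K\|A\|+\big(\|A\|_2^2/K+\|A\|^2\big)^{1/2},$$
and we let $n$, then $K$, tend to infinity.

Now $Z_n$ is the sum of the martingale differences $A_{aa}(\zeta_a^2-1)+\zeta_a(f_a+2(A_-\zeta)_a)$. The sum of their conditional variances equals a constant plus
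$$4\big\langle f+\E[\zeta_1^3](A_{aa})_a,\,A_-\zeta\big\rangle+4\|A_-\zeta\|^2 .$$
Its variance is $O(\|A_-\|^2)$, so it tends to $v$ in probability. The Lindeberg condition holds for the terms $A_{aa}(\zeta_a^2-1)$, because $\max_a|A_{aa}|\to0$. It holds for the other terms because the sum of their fourth moments is at most $C\sum_a(f_a^2+\sum_{a'}A_{aa'}^2)^2\to0$. The martingale central limit theorem \cite[Chapter 3]{HH} concludes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} M. Aizenman, S. Warzel, \emph{On the ubiquity of the Cauchy distribution in spectral problems}, Probab. Theory Related Fields 163 (2015).
\bibitem{AN} T. Assiotis, J. Najnudel, \emph{The boundary of the orbital beta process}, Mosc. Math. J. 21 (2021).
\bibitem{BY} Z. Bai, J.-F. Yao, \emph{Central limit theorems for eigenvalues in a spiked population model}, Ann. Inst. Henri Poincar\'e Probab. Stat. 44 (2008).
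\bibitem{BBP} J. Baik, G. Ben Arous, S. P\'ech\'e, \emph{Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices}, Ann. Probab. 33 (2005).
\bibitem{BWZ} Z. Bao, D. Wang, Y. Zhu, \emph{Eigenvector distribution of random matrices under critical finite-rank deformations}, arXiv:2605.30779.
\bibitem{BSS} J. Batson, D. Spielman, N. Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. 41 (2012).
\bibitem{BGM} F. Benaych-Georges, A. Guionnet, M. Ma\"\i da, \emph{Fluctuations of the extreme eigenvalues of finite rank deformations of random matrices}, Electron. J. Probab. 16 (2011), 1621--1662; arXiv:1009.0145.
\bibitem{BV} A. Bloemendal, B. Vir\'ag, \emph{Limits of spiked random matrices} I, Probab. Theory Related Fields 156 (2013); II, Ann. Probab. 44 (2016).
\bibitem{BGS} A. Bykhovskaya, V. Gorin, S. Sodin, \emph{How weak are weak factors? Uniform inference for signal strength in signal plus noise models}, arXiv:2507.18554.
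\bibitem{CDF} M. Capitaine, C. Donati-Martin, D. F\'eral, \emph{The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and nonuniversality of the fluctuations}, Ann. Probab. 37 (2009).
\bibitem{dJ} P. de Jong, \emph{A central limit theorem for generalized quadratic forms}, Probab. Theory Related Fields 75 (1987).
\bibitem{GS} V. Gorin, M. Shkolnikov, \emph{Interacting particle systems at the edge of multilevel Dyson Brownian motions}, Adv. Math. 304 (2017).
\bibitem{HH} P. Hall, C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.
\bibitem{Huang} J. Huang, \emph{Eigenvalues for the minors of Wigner matrices}, Ann. Inst. Henri Poincar\'e Probab. Stat. 58 (2022).
\bibitem{KY} A. Knowles, J. Yin, \emph{The isotropic semicircle law and deformation of Wigner matrices}, Comm. Pure Appl. Math. 66 (2013).
\bibitem{LS} B. Landon, T. Stojimirovic, \emph{Multilevel limits of spiked random matrix corners processes}, arXiv:2608.01531.
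\bibitem{MSS} A. Marcus, D. Spielman, N. Srivastava, \emph{Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. 182 (2015).
\bibitem{OV} G. Olshanski, A. Vershik, \emph{Ergodic unitarily invariant measures on the space of infinite Hermitian matrices}, Amer. Math. Soc. Transl. Ser. 2, 175 (1996).
\bibitem{Per} R. Pereira, \emph{Differentiators and the geometry of polynomials}, J. Math. Anal. Appl. 285 (2003).
\bibitem{RV} M. Rudelson, R. Vershynin, \emph{Hanson--Wright inequality and sub-Gaussian concentration}, Electron. Commun. Probab. 18 (2013).
\bibitem{SV} N. Srivastava, R. Vershynin, \emph{Covariance estimation for distributions with $2+\eps$ moments}, Ann. Probab. 41 (2013).
\end{thebibliography}

\end{document}
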